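\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\def\ue{{\underline e}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}

\begin{document}

\title[Cell decompositions for finite torsion classes]{On cell decompositions of quiver Grassmannians for finite torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine pavings for the quiver Grassmannians of all exceptional modules that arise from a projective module of a connected quiver, other than a tree, by source reflections and enlargements of the quiver in any order. This proves the cell decomposition conjecture of Cerulli Irelli, Esposito, Franzen and Reineke for modules in infinitely many regular Auslander--Reiten orbits of a fixed wild quiver. For quivers without a full subquiver of type $A_3$, and in particular for all wild quivers with three vertices, we obtain the conjecture for every rigid module in a finite torsion class or a finite torsion-free class.
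\end{abstract}

\maketitle

\section*{Introduction}

By the work of Caldero, Chapoton and Keller (\cite{CC}, \cite{CK}), the coefficients of the cluster variables of an acyclic quiver are given by Euler characteristics of quiver Grassmannians $\Gr_\ue(M)$ of exceptional modules $M$. A decomposition of $\Gr_\ue(M)$ into affine spaces turns these Euler characteristics into numbers of cells.

In \cite{L}, Lorscheid studies Schubert decompositions of quiver Grassmannians under tree extensions and push-forwards. He asks whether every exceptional module has a basis whose Schubert cells are affine spaces. Lorscheid and Weist treat quivers of type $\widetilde D$ in \cite{LW}.

Cerulli Irelli, Esposito, Franzen and Reineke show in \cite{CEFR} that the cohomology of $\Gr_\ue(M)$ is algebraic if $M$ is rigid. They construct affine pavings for the indecomposable modules of Dynkin and Euclidean quivers, and they state the following form of the problem, which does not refer to a basis.

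\medskip\noindent
\textbf{Conjecture} (\cite{CEFR})\textbf{.} \emph{Every quiver Grassmannian of a rigid module has an affine paving.}
\medskip

Rupel and Weist prove this for the generalized Kronecker quivers in \cite{RW}. For these quivers, every exceptional module is preprojective or preinjective. Larger wild quivers also have regular exceptional modules, and these are the main concern of this paper.

\subsection*{Results}
We call a module \emph{paved} if all its quiver Grassmannians have affine pavings. We consider two operations on modules over acyclic quivers. The first is the reflection functor at a source. The second is an \emph{enlargement}: the quiver is embedded as a full subquiver into another acyclic quiver, and the module is extended by zero. An enlargement does not change the quiver Grassmannians, but it changes the effect of the later reflections.

\begin{enumerate}
\item Start with an indecomposable projective module of a connected acyclic quiver that is not a tree, and apply any finite sequence of source reflections and enlargements. The result is exceptional and paved (Theorem \ref{thm:main}). The dual statement holds for injective modules and sinks.
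\item Let $Q$ be an acyclic quiver without a full subquiver of type $A_3$. Then every rigid $Q$-module that lies in a finite torsion class or in a finite torsion-free class is paved (Theorem \ref{thm:torsion}). This applies to all wild quivers with three vertices, to all quivers without simple edges, and to all quivers whose vertices are pairwise adjacent.
\item Let $Q$ be a connected acyclic quiver with a proper full connected subquiver that is not a tree. Then infinitely many Auslander--Reiten orbits of regular exceptional $Q$-modules contain infinitely many paved modules each (Corollary \ref{cor:regular}).
\end{enumerate}

Here a class of modules is \emph{finite} if it has finitely many indecomposables up to isomorphism. Finite torsion-free classes correspond to the $c$-sortable elements of the Weyl group, see \cite{AIRT} and \cite{T}. Thus (2) concerns the part of the cluster complex that Reading and Speyer describe by the doubled Cambrian fan in \cite{RS}. We do not prove the conjecture in general, and Remark \ref{rem:open} names cases that we miss.

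Two of our tools are known: the generating extensions of \cite{CEFR}, and the passage to a covering by torus actions as in \cite{H} and \cite{RW}. The quotients in our induction generalize the truncated preprojective modules of \cite{RW}. What we add is a way to pave the complements $\Gr(L)-\Gr(K)$ that generating extensions produce, although $K$ gains new summands of large multiplicity whenever the quiver grows. We cut such a complement into two pieces and filter them in opposite orders. An end of the universal covering tells us where to cut.

\subsection*{Content overview}
Section \ref{sec:background} fixes notation. In Section \ref{sec:sequences}, we transfer pavings along exact sequences. Section \ref{sec:trees} contains the central argument, which concerns trees with an end. In Section \ref{sec:push}, we descend from the universal covering and prove the main theorem. Section \ref{sec:consequences} contains its consequences, an example and remarks on its limits.

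\section{Background}\label{sec:background}

We work over an algebraically closed field $k$. Quivers have no oriented cycles. They are finite, except for certain locally finite trees. A \emph{tree} is a quiver whose underlying graph is a tree, so it has no multiple edges. Modules are finite dimensional. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is also indecomposable. We write $S_w$ for the simple module at a vertex $w$.

The groups $\Hom(M,N)$ and $\Ext^1(M,N)$ are the kernel and the cokernel of
\begin{equation}\label{eq:ringel}
\bigoplus_{x}\Hom(M_x,N_x)\longrightarrow\bigoplus_{\alpha:x\to y}\Hom(M_x,N_y),\qquad (f_x)\longmapsto(N_\alpha f_x-f_yM_\alpha).
\end{equation}
In particular, they do not change under enlargements. For a finite quiver $\Delta$, the Auslander--Reiten translation $\tau=\tau_\Delta$ is left exact, and $\Ext^1(M,N)^\ast\simeq\Hom(N,\tau M)$ naturally in $M$ and $N$.

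\subsection{Pavings}
An \emph{$\alpha$-partition} of a variety is a finite partition into subvarieties $Z_1,\dots,Z_r$ such that each $Z_1\cup\dots\cup Z_i$ is closed. A variety is \emph{paved} if it has an $\alpha$-partition into affine spaces. This includes the empty variety. Products of paved varieties are paved, and so is a variety with an $\alpha$-partition into paved parts.

We write $\Gr(M)=\coprod_\ue\Gr_\ue(M)$ for the reduced variety of all submodules of $M$. A submodule $K\subset M$ defines a closed subvariety $\Gr(K)\subset\Gr(M)$. The point $\{M\}$ is a connected component. If $M$ is rigid, then $\Gr(M)$ is smooth (\cite{CR}, \cite{CEFR}). Taking annihilators identifies $\Gr(M)$ with $\Gr(M^\ast)$, where $M^\ast$ is the dual module over the opposite quiver.

\subsection{Reflection functors}
Let $w$ be a source. The reflection functor $\sigma=\sigma_w$ of \cite{BGP} reverses the arrows at $w$ and replaces $M_w$ by the cokernel of $M_w\to\bigoplus_{w\to x}M_x$. We call $M$ \emph{$w$-reduced} if this map is injective. We use the following standard facts.

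\begin{enumerate}
\item[(R1)] Submodules and extensions of $w$-reduced modules are $w$-reduced. The functor $\sigma$ is right exact. It preserves short exact sequences whose last term is $w$-reduced.
\item[(R2)] On $w$-reduced modules, $\sigma$ preserves $\Hom$ and $\Ext^1$. If the quiver is finite and both $R$ and $\tau R$ are indecomposable and $w$-reduced, then $\tau\sigma R\simeq\sigma\tau R$.
\item[(R3)] If $M_w=0$, then $M$ is $w$-reduced and is also a module over the reflected quiver. There is a natural surjection $\sigma M\to M$, and $\Ext^1(\sigma M,S_w)=0$.
\item[(R4)] Let the quiver be finite, let $\Delta$ be the complement of $w$, and let $\Delta'$ be the reflected quiver. If $M_w=0$, then $\tau_{\Delta'}\,\sigma M\simeq\tau_\Delta M$.
\end{enumerate}

Here (R1) is the snake lemma, and (R3) follows from \eqref{eq:ringel}. Fact (R2) holds since $\sigma$ agrees on $w$-reduced modules with an equivalence of derived categories. For (R4), note that $\sigma$ is exact on $\Delta$-modules and takes the projective at $x\in\Delta$ to the projective $\Delta'$-module at $x$, while the injectives at $x$ are the same for $\Delta$ and $\Delta'$. Now apply the Nakayama functor to a projective resolution of $M$.

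\section{Exact sequences}\label{sec:sequences}

Fix an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow X\longrightarrow L\stackrel{p}\longrightarrow R\longrightarrow0,
\end{equation}
and define $\Psi:\Gr(L)\to\Gr(X)\times\Gr(R)$ by $\Psi(U)=(U\cap X,p(U))$. Lemmas \ref{lem:fibration} and \ref{lem:tight} are special cases of the reduction theorems in \cite{CEFR}. We include their short proofs.

\begin{lemma}\label{lem:fibration}
Let $Z\subset\Gr(X)\times\Gr(R)$ be a paved open subset such that $\Psi^{-1}(Z)$ is open. If $\Ext^1(U'',X/U')=0$ for all $(U',U'')\in Z$, then $\Psi^{-1}(Z)$ is paved.
\end{lemma}

\begin{proof}
The dimension vector of $U\cap X$ is upper semicontinuous. It therefore defines an $\alpha$-partition of $\Gr(L)$, and $\Psi$ is a morphism on each part.

The graded subspaces $U\subset L$ with $U\cap X=U'$ and $p(U)=U''$ form a torsor under $\bigoplus_x\Hom(U''_x,X_x/U'_x)$. The condition that $U$ be a submodule is an affine linear equation, whose linear part is the map \eqref{eq:ringel} for $U''$ and $X/U'$. Over $Z$, this is a surjection of vector bundles. So the inverse image of a cell of $Z$ is a torsor under a vector bundle on an affine space. By the Quillen--Suslin theorem, it is an affine space.
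\end{proof}

The map $\Ext^1(R,X)\to\Ext^1(U'',X/U')$ is surjective since $\Ext^2$ vanishes. So the hypothesis on $\Ext^1$ holds everywhere if $\Ext^1(R,X)=0$. This yields the following.

\begin{cor}\label{cor:sum}
A rigid direct sum of paved modules is paved. \qed
\end{cor}

We call \eqref{eq:seq} \emph{tight with kernel $K_0$} if it does not split, if $R$ is indecomposable, and if there is a finite full subquiver $\Delta\supset\supp L$ such that $\Hom(X,\tau_\Delta R)$ is spanned by a surjection $\lambda$ with kernel $K_0$.

\begin{lemma}\label{lem:tight}
Let \eqref{eq:seq} be tight with kernel $K_0$. The fibres of $\Psi$ over $\Gr(K_0)\times\{R\}$ are empty. For all other pairs $(U',U'')$, we have $\Ext^1(U'',X/U')=0$.
\end{lemma}

\begin{proof}
The map $\Ext^1(R,X)\to\Ext^1(U'',X/U')$ is dual to the inclusion
\[
\Hom(X/U',\tau U'')\ \subset\ \Hom(X,\tau R)=k\lambda.
\]
Thus it is bijective if $U'\subset K_0$ and $\tau U''=\tau R$, and its target is zero otherwise. Since $R$ is indecomposable and not projective, the counit $\tau^{-1}\tau R\to R$ is an isomorphism. If $\tau U''=\tau R$, then the counit factors through $U''$, so $U''=R$.

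For $U'\subset K_0$, it follows that $0\to X/U'\to L/U'\to R\to0$ does not split. A submodule $U$ with $\Psi(U)=(U',R)$ would split it.
\end{proof}

\begin{lemma}\label{lem:complement}
Let \eqref{eq:seq} be tight with kernel $K_0$. Assume that $\Gr(X)$ and $\Gr(X)-\Gr(K_0)$ are paved.
\begin{enumerate}
\item If $R$ is paved, then $L$ is paved.
\item Let $K\subset L$ be a submodule, and put $K'=K\cap X$ and $K''=p(K)$. Assume that $K''\ne R$ and that $K=K'\oplus C$ for a paved module $C$ with $\Ext^1(X,C)=0$. If $\Gr(X)-\Gr(K')$ and $\Gr(R)-\Gr(K'')$ are paved, then so is $\Gr(L)-\Gr(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\Gr(R)$ in case (1) and $Y=\Gr(R)-\Gr(K'')$ in case (2). The point $\{R\}$ is a component of $Y$, so the open set
\[
Z\ =\ \Gr(X)\times\bigl(Y-\{R\}\bigr)\quad\amalg\quad\bigl(\Gr(X)-\Gr(K_0)\bigr)\times\{R\}
\]
is paved. By Lemma \ref{lem:tight}, $\Psi^{-1}(Z)$ consists of all $U$ with $p(U)\in Y$. This set is $\Gr(L)$ in case (1). In case (2), it is $\Gr(L)-\Gr(N)$ for $N=p^{-1}(K'')$. In both cases, it is paved by Lemmas \ref{lem:fibration} and \ref{lem:tight}.

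In case (2), it remains to pave the closed subset $\Gr(N)-\Gr(K)$ of $\Gr(L)-\Gr(K)$. We have $N=X\oplus C$, and we filter $N$ in the opposite order:
\[
0\longrightarrow C\longrightarrow N\longrightarrow X\longrightarrow0.
\]
A submodule of $N$ lies in $K=K'\oplus C$ if and only if its image in $X$ lies in $K'$. Hence $\Gr(N)-\Gr(K)$ is the inverse image of $\Gr(C)\times(\Gr(X)-\Gr(K'))$. Since $\Ext^1(X,C)=0$, it is paved by Lemma \ref{lem:fibration}.
\end{proof}

\section{Trees with an end}\label{sec:trees}

Let $T$ be an infinite, locally finite tree with a fixed \emph{end}, that is, an infinite ray in the underlying graph up to initial segments. A \emph{subtree} $\Gamma\subset T$ is always finite, connected and non-empty. Its \emph{exit edge} is the last edge that meets $\Gamma$ on a ray from $\Gamma$ to the end. We call $\Gamma$ \emph{inward} if its exit edge points into $\Gamma$. Note that a vertex outside $\Gamma$ has at most one neighbour in $\Gamma$.

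A \emph{move} is either the reflection at a source of $T$, or an enlargement $T\subset T'$ to a locally finite tree with the same chosen end. For a finite sequence $h$ of moves and a $T$-module $J$, we write $J^h$ for the resulting module. We say that $J$ \emph{survives} $h$ if, at each reflection $\sigma_w$ in $h$, the current module is $w$-reduced.

A module $J$ is \emph{rooted} at $c$ if its support is a subtree whose arrows all point away from $c$, and if on this subtree all its spaces are one-dimensional and all its maps are non-zero. Equivalently, $J$ is the projective module at $c$ over its support. We call $J$ \emph{inward} if its support is.

\subsection{Triples}
A \emph{triple} $(\Gamma,L,I)$ consists of a subtree $\Gamma$, a module $L$ with support in $\Gamma$, and a quotient $I=L/K$. We call $K$ its \emph{kernel}. An enlargement leaves a triple unchanged. The reflection $\sigma=\sigma_w$ acts as follows.
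\begin{itemize}
\item If $w\in\Gamma$, the new triple is $(\Gamma,\sigma L,\sigma I)$.
\item If $w\notin\Gamma$ is adjacent to $\Gamma$, the new triple is $(\Gamma\cup\{w\},\sigma L,I)$, with the surjection $\sigma L\to L\to I$.
\item Otherwise the triple is unchanged.
\end{itemize}
Thus $L$ is always reflected, but $I$ skips the reflection at a vertex that is just joining $\Gamma$. The triple \emph{survives} $h$ if, at each reflection $\sigma_w$ in $h$, both current modules are $w$-reduced.

A triple is \emph{rooted} if
\begin{itemize}
\item $L$ is rooted and $I\ne0$, so that $I$ is rooted at the same vertex;
\item $I$ and $\Gamma$ are inward;
\item the exit edge of $I$ lies in $\Gamma$.
\end{itemize}
In this case $L$ has the same exit edge $y\to z$ as $I$, and so $L$ is inward. Indeed, this arrow points towards the root, so $y\notin\supp L$.

\subsection{Results for trees with an end}

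\begin{thm}\label{thm:tree}
Let $h$ be a finite sequence of moves.
\begin{enumerate}
\item Every inward rooted module $L$ survives $h$, and $L^h$ is paved.
\item Every rooted triple $(\Gamma,L,I)$ survives $h$. If $K_h$ is the kernel of the resulting triple, then $\Gr(L^h)-\Gr(K_h)$ is paved.
\end{enumerate}
\end{thm}

The following lemma deals with the moves that keep a module rooted.

\begin{lemma}\label{lem:rooted}
Let $L$ be an inward module rooted at $c$. Consider an enlargement, or a reflection at $w\neq c$, or the reflection at $c$ in the case that $c$ has only one neighbour in $\supp L$. Then $L$ survives this move and becomes an inward rooted module. Every rooted triple $(\Gamma,L,I)$ survives it and becomes a rooted triple.
\end{lemma}

\begin{proof}
This is clear for enlargements. Consider a reflection at $w$ and an inward subtree $\Sigma$ with exit edge $y\to z$. Let $\Sigma'=\Sigma\cup\{w\}$ if $w$ is adjacent to $\Sigma$, and $\Sigma'=\Sigma$ otherwise. We claim that $\Sigma'$ is inward after the reflection. Since $w$ is a source, $w\ne z$. If $w\neq y$, then the exit edge and its orientation do not change. If $w=y$, then the new exit edge meets $y$, which has become a sink. This proves the claim. In particular, $\Gamma$ stays inward.

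Let $w\ne c$. Every other vertex of $\supp L$ is the head of an arrow, so $w\notin\supp L$. Thus $L$ and $I$ are $w$-reduced. If $w$ is adjacent to the support of one of them, then $\sigma$ attaches the sink $w$ to it. So $\sigma L$ and $\sigma I$ are rooted, and they are inward by the claim.

Let $y\to z$ now be the exit edge of $I$. If $w\notin\Gamma$, then $I$ and this edge do not change. If $w\in\Gamma$, the exit edge changes only for $w=y$. The new exit edge then lies in $\Gamma$. Otherwise it would be the exit edge of $\Gamma$ and would have pointed to the source $y$ before the reflection.

Finally let $w=c$, with only one neighbour in $\supp L$. Since $c$ is a source, it is not the head of the exit edge of $L$, which is also that of $I$. So the neighbour lies in $\supp I$. Both modules are $c$-reduced, and $\sigma$ removes $c$ from their supports without changing the exit edge.
\end{proof}

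\subsection*{Proof of Theorem \ref{thm:tree}}
We prove both parts together by induction on the length of $h$ and, for fixed length, on $\dim L$. If $h$ is empty, then $\Gr(L)$ is finite and there is nothing to prove. If Lemma \ref{lem:rooted} applies to the first move, we conclude by induction on the length.

So assume that the first move is the reflection at the root $c$ and that Lemma \ref{lem:rooted} does not apply. Let $y\to z$ be the exit edge of $L$. Since $c$ is a source, $z\neq c$. Let $b_0$ be the neighbour of $c$ on the path to $z$. By assumption, $c$ has another neighbour $b\ne b_0$ in $\supp L$. Let $X\subset L$ be the submodule generated by $L_b$, and consider
\begin{equation}\label{eq:branch}
0\longrightarrow X\longrightarrow L\longrightarrow R\longrightarrow0.
\end{equation}
The module $X$ is rooted at $b$ with exit edge $c\to b$. The module $R$ is rooted at $c$ with exit edge $y\to z$. Both are inward and smaller than $L$. By induction, they survive $h$, and $X^h$ and $R^h$ are paved. By (R1), $L$ survives $h$ as well, and \eqref{eq:branch} stays exact throughout.

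In the following steps, the same letters denote the modules at the current stage of $h$.

\medskip\noindent\textbf{Step 1: The sequence stays tight.}
Put $\Delta=\supp L$. Then $(\Delta,X,S_b)$ is a rooted triple, so part (2) applies to it by induction. We write $(\Delta,X,I_0)$ for this triple at the current stage, and $K_0$ for its kernel. Its subtree always contains the support of $L$. We claim that
\[
I_0\simeq\tau_\Delta R\qquad\text{at every stage.}
\]

At the start, $X$ and $L$ are the projective $\Delta$-modules at $b$ and $c$. The injective $\Delta$-module at $b$ has support $c\to b$, and the one at $c$ is $S_c$. Hence $\tau_\Delta R=S_b$. A reflection at $w\in\Delta$ preserves the claim by (R2), since $R$ and $I_0$ are indecomposable and $w$-reduced. A reflection at $w\notin\Delta$ adjacent to $\Delta$ preserves it by (R4). The other moves change nothing.

At the start, $\Ext^1(R,X)\simeq\Hom(X,S_b)^\ast$ is one-dimensional, and $L$ and $R$ are indecomposable. By (R2), this remains true. So the sequence never splits, and the surjection $X\to I_0$ spans $\Hom(X,\tau_\Delta R)$. Thus \eqref{eq:branch} is tight with kernel $K_0$ at every stage.

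At the end of $h$, the variety $\Gr(X)-\Gr(K_0)$ is paved by induction. Lemma \ref{lem:complement}(1) shows that $L^h$ is paved. This proves part (1).

\medskip\noindent\textbf{Step 2: Dividing a triple.}
Let $(\Gamma,L,I)$ be a rooted triple. Let $I'$ be the image of $X$ in $I$, and let $I''=I/I'$. Then $(\Gamma,R,I'')$ is a rooted triple, since $I''$ has exit edge $y\to z$. Either $I'=0$, or $(\Gamma,X,I')$ is a rooted triple, since $I'$ then has exit edge $c\to b$. By induction, both triples survive $h$.

The three triples have the same subtree, so each move acts on them by the same rule. By (R1), the sequence $0\to I'\to I\to I''\to0$ stays exact, and $(\Gamma,L,I)$ survives $h$. At every stage, the kernels form an exact sequence
\[
0\longrightarrow K'\longrightarrow K\longrightarrow K''\longrightarrow0
\]
with $K'=K\cap X$. Since $I''$ survives, it never becomes zero, so $K''\ne R$. At the end of $h$, the varieties $\Gr(R)-\Gr(K'')$ and $\Gr(X)-\Gr(K')$ are paved by induction. The second one is empty if $I'=0$.

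\medskip\noindent\textbf{Step 3: Splitting the kernel.}
We construct, at every stage, a submodule $C$ with
\begin{equation}\label{eq:split}
K=K'\oplus C\qquad\text{and}\qquad\Ext^1(X\oplus C,\,C)=0.
\end{equation}

At the start, $K_c=0$. Hence $K$ is the direct sum of $K'$ and the part $C$ of $K$ that is supported outside $\supp X$. Let $J_1,\dots,J_r$ be the summands of $C$ given by the components of its support. Each $J_i$ is rooted at a vertex $u$ with an arrow $v\to u$ from a vertex $v\in\supp I$. The ray from $J_i$ to the end passes through $z\in\supp I$, so $v\to u$ is the exit edge of $J_i$. Thus $J_i$ is inward. The supports of $X,J_1,\dots,J_r$ are disjoint, no arrow joins two of them, and rooted modules are rigid. So \eqref{eq:split} holds.

Consider a reflection at $w\in\Gamma$. All modules involved are $w$-reduced. By (R1), the new kernels are $\sigma K'$ and $\sigma K=\sigma K'\oplus\sigma C$. By (R2), the module $\sigma C$ satisfies \eqref{eq:split}.

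Consider a reflection at $w\notin\Gamma$ with a neighbour $x\in\Gamma$. Then $(\sigma L)_w=L_x$, and the new arrow $x\to w$ acts as the identity. The new kernels agree with $K$ and $K'$ away from $w$. At $w$, they are $L_x$ and $X_x$. Since $C_x\cap X_x=0$, we can choose a subspace $Y\supset C_x$ with $L_x=X_x\oplus Y$. We extend $C$ by the space $Y$ at $w$. The result is a complement of the new $K'$ in the new $K$, and it is isomorphic to
\[
\sigma C\oplus S_w^{\,m},\qquad m=\dim Y/C_x.
\]
The vanishing in \eqref{eq:split} follows from (R2), from (R3), and from the projectivity of $S_w$ at the sink $w$.

The remaining moves change nothing.

\medskip\noindent\textbf{Step 4: Conclusion.}
At the end of $h$, the module $C$ is a direct sum of the $J_i^h$ and of modules $S_w^{h'}$, where $h'$ is a proper final segment of $h$ and $w$ is a sink when $h'$ begins. The $J_i^h$ are paved since $\dim J_i<\dim L$ at the start. A simple module at a sink is inward and rooted, so the $S_w^{h'}$ are paved since $h'$ is shorter than $h$. By \eqref{eq:split} and Corollary \ref{cor:sum}, $C$ is paved.

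All hypotheses of Lemma \ref{lem:complement}(2) now hold at the end of $h$. Hence $\Gr(L^h)-\Gr(K_h)$ is paved. This proves part (2) and completes the induction. \qed

\section{Push-forwards}\label{sec:push}

A morphism $F:T\to Q$ of quivers is a \emph{winding} if distinct arrows with the same image have distinct tails and distinct heads. The \emph{push-forward} $F_\ast N$ of a $T$-module $N$ has the spaces $(F_\ast N)_q=\bigoplus_{F(x)=q}N_x$ and the evident maps, see \cite[Section 4]{L}.

\subsection{Descent of pavings}
The next lemma is the covering method of \cite{RW} in the form that we need. The iterated gradings appear in \cite{H}.

\begin{lemma}\label{lem:descent}
Let $T$ be a finite tree, $F:T\to Q$ a winding and $N$ a paved $T$-module. If $M=F_\ast N$ is rigid, then $M$ is paved.
\end{lemma}

\begin{proof}
We replace $Q$ by the image of $F$. This does not change $\Gr(M)$, and $M$ stays rigid by \eqref{eq:ringel}. We use induction on the number of vertices of $T$ minus the number of vertices of $Q$. If $Q$ is a tree, then the locally injective map $F$ is an isomorphism, and we are done.

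Otherwise choose an arrow $\alpha$ on an unoriented cycle of $Q$. Consider the covering of $Q$ with vertices $(q,i)$ for $i\in\Z$, in which $\alpha$ raises $i$ by one and all other arrows preserve $i$. Since $T$ is a tree, $F$ lifts to a winding $\hat F$ into this covering. The image of $\hat F$ has more vertices than $Q$. If not, it would assign one integer to each vertex of $Q$, compatibly with all arrows, which is impossible on the chosen cycle.

The module $\hat M=\hat F_\ast N$ defines a $\Z$-grading of $M$. The map \eqref{eq:ringel} for $(\hat M,\hat M)$ is the degree zero part of the map for $(M,M)$. So $\hat M$ is rigid, and it is paved by induction.

Let $t\in\G_m$ act on $M$ by $t^i$ in degree $i$. This rescales $M_\alpha$ and commutes with the other arrows, so $\G_m$ acts on the smooth projective variety $\Gr(M)$. The fixed points are the graded submodules, and they form $\Gr(\hat M)$. By \cite{BB1} and \cite{BB2}, the attracting sets of the fixed components form an $\alpha$-partition, and each is an equivariantly locally trivial fibration into affine spaces over its component.

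Over an affine cell, the coordinate ring of such a fibration is positively graded and locally a polynomial ring. Its module of indecomposable elements is projective, hence free by the Quillen--Suslin theorem. Homogeneous lifts of a basis are polynomial generators. So the inverse image of each cell is an affine space.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $Q^{(0)}$ be a connected acyclic quiver that is not a tree, and let $P$ be an indecomposable projective $Q^{(0)}$-module. Let $M$ arise from $P$ by a finite sequence of source reflections and enlargements. Then $M$ is exceptional, and $\Gr_\ue(M)$ has an affine paving for every $\ue$.

The same holds for an indecomposable injective module and reflections at sinks.
\end{thm}

\begin{proof}
The second statement is dual to the first. Let $Q^{(0)},\dots,Q^{(n)}$ be the successive quivers. After passing to the components that contain the support of the module, we may assume that they are connected. Let $P$ be the projective at the vertex $q$. Let $T^{(t)}\to Q^{(t)}$ be the universal covering, with a base vertex $c$ over $q$.

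The tree $T^{(0)}$ is infinite and locally finite, so we can choose an end. The module $P$ is the push-forward of the projective $T^{(0)}$-module $J$ at $c$. This module is rooted. It is inward, since no arrow leaves its support.

An enlargement $Q^{(t-1)}\subset Q^{(t)}$ lifts to an enlargement $T^{(t-1)}\subset T^{(t)}$. A reflection at $w$ lifts to the reflections at all vertices over $w$, which are pairwise non-adjacent sources. Both operations commute with push-forwards.

Only finitely many of these reflections are needed. Let $\supp J$ lie within distance $r$ of $c$. After $t$ steps, the lifted module is supported within distance $r+t$. In step $t$, we reflect only the vertices over $w$ within distance $r+2n-t$ of $c$. Each edge at such a vertex has been reversed in the earlier steps exactly as in the covering, so the vertex is a source. The omitted reflections affect neither the module nor the orientation of its support.

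Thus there is a finite sequence $h$ of moves such that $M$ is the push-forward of $J^h$ along a winding $\supp J^h\to Q^{(n)}$. By Theorem \ref{thm:tree}, $J$ survives $h$ and $J^h$ is paved. In particular, $J^h$ is indecomposable, so its support is a finite tree. Survival also shows that the module over $Q^{(t-1)}$ is $w$-reduced whenever step $t$ is a reflection at $w$. So $M$ is exceptional by (R2), and it is paved by Lemma \ref{lem:descent}.
\end{proof}

For $k=\mathbb C$, it follows in the usual way that the closures of the cells give a basis of $H^\ast(\Gr_\ue(M),\Z)$, and that $\chi(\Gr_\ue(M))$ is the number of cells.

\section{Consequences of the main theorem}\label{sec:consequences}

\subsection{Finite torsion classes}

\begin{thm}\label{thm:torsion}
Let $Q$ be an acyclic quiver without a full subquiver of type $A_3$. Let $M$ be a rigid $Q$-module that lies in a finite torsion class or in a finite torsion-free class. Then $\Gr_\ue(M)$ has an affine paving for every $\ue$.
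\end{thm}

\begin{proof}
By duality and Corollary \ref{cor:sum}, we may assume that $M$ is exceptional and lies in a finite torsion-free class. Let $\Sub M$ be the class of submodules of the powers $M^r$. It contains a finite number $\nu(M)$ of indecomposables.

The class $\Sub M$ is closed under extensions. Indeed, let $0\to A\to E\to B\to0$ be exact with $A\subset M^r$ and $B\subset M^s$. Then $\Ext^1(B,M^r)=0$, so $A\to M^r$ extends to $E$, and $E$ embeds into $M^{r+s}$.

We replace $Q$ by the full subquiver on the support of $M$, which is connected. If $Q$ is of type $A_1$ or $A_2$, then $\Gr(M)$ is finite. Otherwise $Q$ is not a tree, by our hypothesis. In this case we show by induction on $\nu(M)$ that $M$ arises as in Theorem \ref{thm:main}.

Let $w$ be a sink of $Q$. Then $S_w$ is a proper submodule of $M$. Hence $M=\sigma_wN$ for a $w$-reduced exceptional module $N$ over the quiver $Q'$ in which the arrows at $w$ are reversed.

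Let $U\subset N^r$ be indecomposable. Then $U$ is $w$-reduced, so $\sigma_wU$ is indecomposable, differs from $S_w$ and determines $U$. The map $\sigma_wU\to M^r$ is injective away from $w$. Thus its kernel is a power of $S_w$, and both its kernel and its image lie in $\Sub M$. So $\sigma_wU\in\Sub M$. This shows that $\nu(N)<\nu(M)$.

Let $Q''\subset Q'$ be the full subquiver on the support of $N$. It contains every vertex other than $w$. The module $M$ arises from the $Q''$-module $N$ by an enlargement and a source reflection. If $Q''$ is not of type $A_1$ or $A_2$, we conclude by induction.

If $Q''$ is of type $A_1$ or $A_2$, then $Q''\ne Q'$, so $N_w=0$. Moreover $N$ is projective over $Q''$, being indecomposable with full support. Then $M=\sigma_wN$ is projective over $Q$, and Theorem \ref{thm:main} applies with the empty sequence.
\end{proof}

\subsection{Regular modules}

\begin{cor}\label{cor:regular}
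Let $Q$ be a connected acyclic quiver, and let $S$ be a proper full connected subquiver that is not a tree. Let $j\geq0$. Then $\tau_Q^{-j}N$ is paved for every indecomposable preprojective $S$-module $N$, and $\tau_Q^{j}N$ is paved for every indecomposable preinjective $S$-module $N$. These modules meet infinitely many $\tau_Q$-orbits of regular exceptional $Q$-modules.
\end{cor}

\begin{proof}
On a non-injective exceptional module, $\tau^{-1}$ agrees up to isomorphism with a composition of source reflections. So $\tau_Q^{-j}N$ arises from a projective $S$-module by source reflections, one enlargement and further source reflections. Theorem \ref{thm:main} and its dual give the first claim.

The quiver $Q$ is wild. Hence only finitely many indecomposable preprojective or preinjective $Q$-modules vanish at some vertex, and the same is true within each $\tau_Q$-orbit of indecomposable regular modules, see \cite{K}. The infinitely many indecomposable preprojective $S$-modules all vanish at some vertex of $Q$. So almost all of them are regular, and they lie in infinitely many orbits.
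\end{proof}

\subsection{An example and the limits of the method}

\begin{ex}
Let $Q$ be $0\rightrightarrows1\rightrightarrows2$, and let $N_l$ be the exceptional module with dimension vector $(0,l,l+1)$. It is preprojective over the Kronecker subquiver on $\{1,2\}$, and it is regular over $Q$ for $l\ge3$. Reflecting at $0$, $1$ and $2$ gives $\tau^{-1}N_l$, with dimension vector $(2l,\,5l+2,\,9l+3)$. By Corollary \ref{cor:regular}, all members of the two-parameter family $\tau^{-j}N_l$ with $j,l\ge0$ are paved. Each of them can be extended by zero to a larger quiver and translated again, and Theorem \ref{thm:main} still applies.
\end{ex}

\begin{rem}
We do not claim that the closure of a cell is a union of cells. For Schubert cells this fails already for $k^3\to k^3\leftarrow k^3$ with identity maps and $\ue=(1,2,1)$. Let $F$ be the span of the first two basis vectors. On the cell with pivots $(\{2\},\{2,3\},\{2\})$, we have $U_1=U_2\cap F=U_3$. The cell with pivots $(\{2\},\{1,2\},\{2\})$ is an affine plane, on which $U_2=F$ while $U_1$ and $U_3$ vary independently. The closure of the first cell meets the second exactly in the line $U_1=U_3$. This contradicts both conjectures on regular decompositions at the end of the preprint \cite{L}.
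\end{rem}

\begin{rem}\label{rem:open}
The end of the tree guarantees that the quotients $R$ and $I''$ in the proof of Theorem \ref{thm:tree} survive all later reflections. On a finite tree they can be killed, so Theorem \ref{thm:main} does not cover sequences that start on a tree. This is the reason for excluding $A_3$ in Theorem \ref{thm:torsion}.

The proof also requires all reflections to be of the same kind. It does not cover $\tau_Q^jN$ for large $j$ when $N$ is a general member of the preprojective component of a proper wild subquiver. We leave the conjecture open in these cases, even for quivers with three vertices.
\end{rem}

\end{document}
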